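\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oD}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[Optimal conditions for the doubly Feller property]
{Optimal conditions on the Robin coefficient for the doubly Feller property}
\author{Claude}
\date{Autonomous unpublished manuscript}

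\begin{abstract}
We study Brownian motion with Robin boundary condition on an unbounded, locally Lipschitz domain. Matsuura showed that it is doubly Feller if the Robin coefficient is bounded away from zero. We replace this hypothesis by an integral test along curves, which requires neither positivity nor regularity of the coefficient. We then characterize, among all Lipschitz functions and among all bounded radial Borel functions, the lower bounds on the coefficient that force the doubly Feller property on every domain. In particular, for nondecreasing $h\ge1$, the lower bound $e^{-h(|x|)}$ does so if and only if $\int^\infty r\,dr/h(r)=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be an unbounded domain with locally Lipschitz boundary and surface measure $\sigma$, and let $\beta\ge0$ be a locally bounded Borel function on $\partial D$. Killing the reflecting Brownian motion on $\oD$ at rate $\beta$ with respect to its boundary local time produces a Hunt process $Y$, the Brownian motion with Robin boundary condition. Its Dirichlet form is
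\begin{equation}\label{eq:form}
\begin{split}
\cE(f,g)&=\frac12\int_D(\nabla f,\nabla g)\,dx+\int_{\partial D}fg\,\beta\,d\sigma,\\
\cD(\cE)&=\Bigl\{f\in H^1(D)\Bigm|\int_{\partial D}f^2\beta\,d\sigma<\infty\Bigr\},
\end{split}
\end{equation}
where boundary values are traces. In the terminology of Chung \cite{C}, $Y$ is \emph{doubly Feller} if its semigroup maps bounded Borel functions to continuous functions and preserves the continuous functions vanishing at infinity. The second property says that $Y$ cannot come in from infinity in finite time. It is not automatic, because a rapidly narrowing end creates a strong inward drift. For example, by Azencott's test \cite{Az}, a rotationally symmetric surface with warping function $e^{-r^p}$, $p>2$, is not Feller \cite[Section~4]{PS}.

Matsuura \cite[Theorem~2.7]{M} proved that the first property always holds, and that the second holds if $\operatorname{ess\,inf}\beta>0$. This lower bound is used through Maz'ya's inequality, which gives a Sobolev inequality and Gaussian estimates regardless of the shape of $D$; see also Arendt and Warma \cite{AW}. We know of no later work that weakens it. Recent regularity results for variable coefficients \cite{MP,WYY} make quantitative geometric assumptions on the domain, which exclude thin ends. The criteria for manifolds based on curvature bounds or rotational symmetry \cite{H,PS} do not apply to a general $D$ either.

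In this paper we find out how small $\beta$ may be. Give curves in $\oD$ the length element $ds$ inside $D$ and $(\beta\wedge1)\,ds$ on $\partial D$, and let $\varrho(x)$ be the resulting distance from $x$ to infinity, truncated at $1$. We prove that $Y$ is doubly Feller unless some $1$-Lipschitz curve $\gamma$ in $\oD$ tending to infinity satisfies, for large $s$,
\begin{equation}\label{eq:intro}
\varrho(\gamma(s))\le e^{-h(s)}\quad\text{with $h$ positive, nondecreasing and }\int^\infty\frac{s\,ds}{h(s)}<\infty
\end{equation}
(Theorem~\ref{thm:main}). The integral is the one in T\"acklind's uniqueness theorem \cite{T} and in Grigor'yan's test for stochastic completeness \cite{G}. We then ask which functions $b$ on $\R^d$ have the property that $\beta\ge b$ implies the doubly Feller property on every $D$. Theorem~\ref{thm:exact} gives a necessary and sufficient condition when $b$ is Lipschitz, and also when $b(x)=b_0(|x|)$ with $b_0$ bounded and Borel. In the latter case the condition is
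\begin{equation}\label{eq:radial}
\int_0^\infty\frac{r\,dr}{\log\bigl(e+1/\int_r^\infty b_0(t)\,dt\bigr)}=\infty .
\end{equation}
Thus $\beta$ may decay like $e^{-|x|^2\log|x|}$, or vanish outside an arbitrarily sparse sequence of very thin spherical shells.

The proofs have three parts. The first is the bound $g\le c\varrho^{-2d-2}$ for nonnegative solutions of the Robin problem for $\frac12\Delta g=g$ with $\int g\,dx\le1$, where $c$ does not depend on $D$ (Proposition~\ref{prop:bound}). No Sobolev inequality with controlled constant is available. We run De Giorgi's iteration without one, by adapting each cut-off function to the solution. Bella and Sch\"affner \cite{BS} used this general idea for nonuniformly elliptic equations, optimizing among radial cut-offs. Here the cut-offs are corrected by a Helmholtz decomposition, and the Robin energy controls the curl of the field being decomposed.

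Next, we show that if the Feller property fails, then such solutions grow like $e^{h(s)}$ along a curve, with $h$ as in \eqref{eq:intro}. The curve is found by testing the equation with a truncated distance function of a nonsymmetric metric built from $\nabla\log g$.

Finally, for necessity we place a chain of shrinking balls along a curve on which $b$ is small, and show that the resolvent of a positive function is bounded below on their union. Lower bounds of this kind in nonsmooth domains were studied in \cite{BBC,BGN}, and our last step is a level set argument in the spirit of \cite{BGN}.

Section~2 contains the statements. The three parts above occupy Sections~3, 4 and 5. Two elementary lemmas are postponed to Section~6.

\medskip
\noindent\textbf{Notation.}
Lebesgue measure is $m$ or $dx$, and $\sigma$ is the restriction of the Hausdorff measure $\mathcal H^{d-1}$ to $\partial D$. Open balls are written $B(x,r)$, and $B(r)=B(0,r)$. The spaces $\mathcal B_b$, $C_b$, $C_c$ and $C_\infty$ consist of the bounded Borel functions and of the continuous functions that are bounded, have compact support, and vanish at infinity, respectively. We write $a\wedge b$ for the minimum and $a_\pm=\max\{\pm a,0\}$, and we set $1/0=\infty$ and $1/\infty=0$.

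\section{Framework and main results}

We keep the setting of \cite{M}. Bounded domains are excluded only because nothing remains to be proved for them.

\begin{condition}\label{cond}
$D\subset\R^d$, $d\ge2$, is unbounded, open and connected, and every compact subset of $\oD$ lies in a bounded open set $U$ for which $U\cap D$ is a bounded Lipschitz domain. The function $\beta:\partial D\to[0,\infty)$ is Borel and locally bounded.
\end{condition}

We use the following result.

\begin{theorem}[{\cite[Theorems~2.6 and 2.7(i)]{M}}]\label{thm:M}
Under Condition~\ref{cond}, the form \eqref{eq:form} is a regular Dirichlet form on $L^2(\oD,m)$. It is associated with a Hunt process $Y$ on $\oD$ whose semigroup satisfies $p_t(\mathcal B_b(\oD))\subset C_b(\oD)$ for all $t>0$.
\end{theorem}

Hence $Y$ is doubly Feller exactly when $p_t(C_\infty(\oD))\subset C_\infty(\oD)$ for all $t>0$. We put
\[
\nu=m|_D+\beta\sigma,\qquad \cE_1(f,g)=\frac12\int_D(\nabla f,\nabla g)\,dx+\int_{\oD}fg\,d\nu,\qquad \cE_1(f)=\cE_1(f,f),
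\]
and $\cC=H^1(D)\cap C_c(\oD)$. By the trace theorem, $\cD(\cE)$ contains every function in $H^1(D)$ with bounded support. Let $G=\int_0^\infty e^{-t}p_t\,dt$. If $f\in C_b(\oD)\cap L^2(D)$ is nonnegative, then $Gf\in\cD(\cE)\cap C_b(\oD)$ and $\cE_1(Gf,\varphi)=\int_Df\varphi\,dx$ for $\varphi\in\cD(\cE)$. Moreover $Gf>0$ on $\{f>0\}$, by the right continuity of sample paths.

A \emph{path} is a $1$-Lipschitz map $\gamma:[0,\ell]\to\R^d$ with $0\le\ell<\infty$. A \emph{ray} is a $1$-Lipschitz map $\gamma:[0,\infty)\to\R^d$ with $|\gamma(s)|\to\infty$ as $s\to\infty$.

\begin{definition}
A \emph{weight} is a Borel function $w:\oD\to[0,1]$ such that $w=1$ on $D$ and, for some constant $C_w$,
\[
\int_{\partial D}f^2w\,d\sigma\le C_w\,\cE_1(f),\qquad f\in\cC.
\]
Given a weight, we define for $x\in\oD$ and $R>0$
\[
\varrho_R(x)=1\wedge\inf\Bigl\{\int_0^\ell w(\gamma(s))\,ds\Bigm|\gamma\text{ is a path in }\oD,\ \gamma(0)=x,\ |\gamma(\ell)|\ge R\Bigr\},
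\]
and $\varrho(x)=\sup_{R>0}\varrho_R(x)$.
\end{definition}

One can always take $w=\beta\wedge1$ on $\partial D$, with $C_w=1$.

Let $\cS(R)$ be the set of nonnegative $g\in\cD(\cE)\cap C_b(\oD)$ such that $\int_Dg\,dx\le1$ and $\cE_1(g,\varphi)=0$ for all $\varphi\in H^1(D)$ vanishing outside $B(R)$. This set decreases as $R$ increases.

\begin{proposition}\label{prop:bound}
Suppose Condition~\ref{cond}, and let $w$ be a weight. There is a constant $c_0$, depending only on $d$ and $C_w$, such that
\[
\varrho_R(x)^{2d+2}g(x)\le c_0,\qquad R>0,\ g\in\cS(R),\ x\in\oD.
\]
\end{proposition}

\begin{definition}
For $a:[0,\infty)\to[0,\infty]$, put $a^*(s)=\sup_{t\ge s}a(t)$ and $H_a(s)=\log(e+1/a^*(s))$. We say that $a$ \emph{decays fast} if $\int_0^\infty s\,ds/H_a(s)<\infty$.
\end{definition}

\begin{remark}\label{rem:fast}
Let $a$ decay fast. Since $H_a$ is nondecreasing, $s^2/(2H_a(s))\le\int_0^st\,dt/H_a(t)$. Hence $H_a(s)\ge cs^2$ for some $c>0$. This has two consequences.
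\begin{enumerate}
\item[(i)] If $a_1(s)\le Ca(s-s_0)^p$ for large $s$, where $C,p>0$ and $s_0\ge0$, then $a_1$ decays fast. Indeed, $H_{a_1}(s)\ge\frac p2H_a(s-s_0)$ for large $s$.
\item[(ii)] If $a$ is Borel, then $s\mapsto\int_s^\infty a\,dt$ decays fast. Indeed, it is at most $a^*(s)^{1/2}\int_s^\infty(a^*)^{1/2}dt\le a^*(s)^{1/2}$ for large $s$.
\end{enumerate}
\end{remark}

\begin{theorem}\label{thm:main}
Suppose Condition~\ref{cond}, and let $w$ be a weight. If there is no ray $\gamma$ in $\oD$ for which $\varrho\circ\gamma$ decays fast, then $Y$ is doubly Feller.
\end{theorem}

If $\operatorname{ess\,inf}\beta>0$, then $w\equiv1$ is a weight and $\varrho\equiv1$. This case is \cite[Theorem~2.7(ii)]{M}.

We call a locally bounded Borel function $b:\R^d\to[0,\infty)$ a \emph{Feller minorant} if $Y$ is doubly Feller for every pair $(D,\beta)$ that satisfies Condition~\ref{cond} and $\beta\ge b$ $\sigma$-a.e.\ on $\partial D$.

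\begin{theorem}\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(i)] A Lipschitz function $b:\R^d\to[0,\infty)$ is a Feller minorant if and only if there is no ray $\gamma$ in $\R^d$ for which $b\circ\gamma$ decays fast.
\item[(ii)] Let $b_0:[0,\infty)\to[0,\infty)$ be bounded and Borel. Then $b(x)=b_0(|x|)$ is a Feller minorant if and only if \eqref{eq:radial} holds.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $h:[0,\infty)\to[1,\infty)$ be nondecreasing. Then $e^{-h(|x|)}$ is a Feller minorant if and only if $\int_0^\infty r\,dr/h(r)=\infty$. In particular, for $c>0$ and $p\ge0$, the function $\exp(-c|x|^2\log^p(e+|x|))$ is a Feller minorant if and only if $p\le1$.
\end{corollary}

\begin{remark}
(i) Take any sequence $R_n\to\infty$, and let $b_0(r)=e^{-r^2}$ on $\bigcup_n[R_n,R_n+e^{-R_n^2}]$ and $b_0=0$ elsewhere. For large $n$ we have $\int_{R_n}^\infty b_0\,dt\ge e^{-3R_n^2}$, so the contribution of $[R_n/2,R_n]$ to \eqref{eq:radial} is bounded away from zero. Hence $b_0(|x|)$ is a Feller minorant.

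(ii) We do not claim that the hypothesis of Theorem~\ref{thm:main} is necessary for an individual pair $(D,\beta)$. For $b$ outside the two classes of Theorem~\ref{thm:exact}, we obtain only a sufficient condition (Theorem~\ref{thm:main}) and a necessary one (Proposition~\ref{prop:example}).
\end{remark}

\section{Proof of Proposition~\ref{prop:bound}}

We fix a weight $w$ and $R>0$. The function $\varrho_R$ vanishes outside $B(R)$, and it is Lipschitz on $\oD$ by Lemma~\ref{lem:stokes} below.

\subsection{Vector fields with small curl}

\begin{lemma}\label{lem:hodge}
Let $V:\R^d\to\R^d$ be measurable and compactly supported, with $|V|\le1$. Suppose that, for some $P\ge0$,
\begin{equation}\label{eq:curl}
\int|V|\,dx\le P,\qquad \Bigl|\int(V_j\partial_i\varphi-V_i\partial_j\varphi)\,dx\Bigr|\le P\|\varphi\|_\infty
\end{equation}
for all $i,j$ and $\varphi\in C_c^\infty(\R^d)$. Then there is $\chi\in C(\R^d)\cap H^1_{\rm loc}(\R^d)$ such that, with $c_1=c_1(d)$,
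\[
\|\chi\|_\infty\le c_1P^{1/d},\qquad \int|V-\nabla\chi|^2\,dx\le c_1P^{1+1/d}.
\]
\end{lemma}

\begin{proof}
We may assume $P>0$. Let $W$ be the Newtonian potential of $V$ (logarithmic if $d=2$), normalized by $\Delta W=V$. Then $W$ is $C^1$, and for every $r>0$
\[
|\nabla W(x)|\le c\int|x-y|^{1-d}|V(y)|\,dy\le c'(r+r^{1-d}P),
\]
with constants depending only on $d$. Take $r=P^{1/d}$. It follows that $\chi=\operatorname{div}W$ and $Q_{ij}=\partial_iW_j-\partial_jW_i$ are bounded by $c''P^{1/d}$.

The function $\partial_i\partial_kW_j$ has Fourier transform $\xi_i\xi_k|\xi|^{-2}\widehat V_j$, so it lies in $L^2$. By Plancherel's theorem, $Z=V-\nabla\chi$ is orthogonal to $\nabla\chi$ in $L^2$. Since $Z_j=\sum_i\partial_iQ_{ij}$ and $Q_{ij}=-Q_{ji}$,
\[
\int|Z|^2dx=\int(V,Z)\,dx=\sum_{i<j}\int(V_j\partial_iQ_{ij}-V_i\partial_jQ_{ij})\,dx\le P\sum_{i<j}\|Q_{ij}\|_\infty.
\]
The last inequality follows by applying \eqref{eq:curl} to mollifications of $Q_{ij}$, cut off away from the support of $V$.
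\end{proof}

\begin{lemma}\label{lem:curl}
Let $t,\tau>0$ and $\zeta=(\varrho_R-t)_+\wedge\tau$, and let $f\in\cC$ satisfy $0\le f\le1$. Then $V=\bone_Df^2\nabla\zeta$ satisfies the hypotheses of Lemma~\ref{lem:hodge} for every $P\ge(C_w+2)\cE_1(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stokes}, $|\nabla\zeta|\le1$. So $|V|\le1$ and $\int|V|\,dx\le\cE_1(f)$. For $\varphi\in C_c^\infty(\R^d)$, put $F=f^2\varphi\in\cC$. Then
\begin{multline*}
\int(V_j\partial_i\varphi-V_i\partial_j\varphi)\,dx\\
=\int_D(\partial_iF\,\partial_j\zeta-\partial_jF\,\partial_i\zeta)\,dx-2\int_Df\varphi\,(\partial_if\,\partial_j\zeta-\partial_jf\,\partial_i\zeta)\,dx.
\end{multline*}
By Lemma~\ref{lem:stokes} again, the absolute value of this is at most
\[
\|\varphi\|_\infty\Bigl(\int_{\partial D}f^2w\,d\sigma+2\int_Df|\nabla f|\,dx\Bigr)\le(C_w+2)\cE_1(f)\|\varphi\|_\infty.\qedhere
\]
\end{proof}

\subsection{The iteration}

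\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $N=2d+2$ and $g\in\cS(R)$. The function $\varrho_R^Ng\in C_c(\oD)$ attains its maximum at some $x_0$, and we may assume that this maximum is positive. Put $\delta=\varrho_R(x_0)\in(0,1]$, $M=g(x_0)$ and $v=g/M$. Then
\begin{equation}\label{eq:normal}
v(x_0)=1,\qquad \int_Dv\,dx\le1/M,\qquad v\le2^N\ \text{ on }\{\varrho_R\ge\delta/2\}.
\end{equation}
For $n\ge0$ we define
\begin{gather*}
k_n=\tfrac12-2^{-n-1},\qquad t_n=(\tfrac34-2^{-n-2})\delta,\qquad \tau_n=t_{n+1}-t_n=2^{-n-3}\delta,\\
v_n=(v-k_n)_+,\qquad \zeta_n=(\varrho_R-t_n)_+\wedge\tau_n.
\end{gather*}
By an \emph{$n$-th cut-off} we mean a function $\eta\in\cC$ with $0\le\eta\le1$ such that $\eta=0$ on $\{\varrho_R\le t_n\}$ and $\eta=1$ on $\{\varrho_R\ge t_{n+1}\}$. For such $\eta$ we have $\cE_1(v,\eta^2v_n)=0$. Since $(\nabla v,\nabla(\eta^2v_n))=|\nabla(\eta v_n)|^2-v_n^2|\nabla\eta|^2$ and $vv_n\ge v_n^2$, this gives
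\begin{equation}\label{eq:cacc}
\cE_1(\eta v_n)\le\frac12\int_Dv_n^2|\nabla\eta|^2\,dx.
\end{equation}
Take $\eta_0=\zeta_0/\tau_0$ and $E_0=\cE_1(\eta_0v_0)$. By \eqref{eq:normal} and \eqref{eq:cacc}, $E_0\le2^{N+5}/(\delta^2M)$. It therefore suffices to find $\theta=\theta(d,C_w)>0$ with $E_0>(\theta\delta^2)^d$, because then $\delta^NM\le2^{N+5}\theta^{-d}$.

Suppose that $E_0\le(\theta\delta^2)^d$. We show that, if $\theta$ is small, there are $n$-th cut-offs $\eta_n$ such that
\begin{equation}\label{eq:induction}
E_n:=\cE_1(\eta_nv_n)\le(32^{-n}\theta\delta^2)^d,\qquad n\ge0.
\end{equation}
Below, $c_2$ and $c_3$ depend only on $d$ and $C_w$. Assume that $\eta_n$ has been constructed. Put
\[
f=1\wedge(2^{n+2}\eta_nv_n),\qquad V=\bone_Df^2\nabla\zeta_{n+1},\qquad P=(C_w+2)4^{n+2}E_n.
\]
Since $\cE_1(f)\le4^{n+2}E_n$, Lemma~\ref{lem:curl} applies. Let $\chi$ be given by Lemma~\ref{lem:hodge}. If $\theta\le1/(48c_2)$, then
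\[
\|\chi\|_\infty\le c_22^nE_n^{1/d}\le c_216^{-n}\theta\delta\le\tau_{n+1}/3.
\]
Consequently,
\[
\eta_{n+1}=1\wedge\Bigl(\frac{3(\zeta_{n+1}-\chi)}{\tau_{n+1}}-1\Bigr)_+
\]
is an $(n+1)$-th cut-off. The function $v_{n+1}\nabla\eta_{n+1}$ vanishes a.e.\ outside $\{v>k_{n+1},\ \varrho_R>t_{n+1}\}$. On this set $\eta_n=1$ and $v_n>2^{-n-2}$. Hence $f=1$ there, and $|\nabla\eta_{n+1}|\le3|V-\nabla\chi|/\tau_{n+1}$ a.e.\ there. Now \eqref{eq:normal}, \eqref{eq:cacc} and Lemma~\ref{lem:hodge} give
\[
E_{n+1}\le\frac{9\cdot4^N}{2\tau_{n+1}^2}\,c_1P^{1+1/d}\le c_332^n\delta^{-2}E_n^{1+1/d}\le c_3\theta E_n.
\]
If also $c_3\theta\le32^{-d}$, this proves \eqref{eq:induction} for $n+1$.

Letting $n\to\infty$ in \eqref{eq:induction}, we obtain
\[
\int_{\{\varrho_R>3\delta/4\}}(v-\tfrac12)_+^2\,dx\le\lim_{n\to\infty}E_n=0.
\]
But $\{\varrho_R>3\delta/4,\ v>1/2\}$ is a neighbourhood of $x_0$ in $\oD$, so it has positive measure. This contradiction completes the proof.
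\end{proof}

\begin{corollary}\label{cor:local}
For every $R>0$ there is $C_R<\infty$ such that $g\le C_R$ on $\oD\cap B(R)$ for all $g\in\cS(R+1)$.
\end{corollary}

\begin{proof}
By the trace theorem, the indicator function of $D\cup(\partial D\cap B(R+1))$ is a weight. For this weight, $\varrho_{R+1}=1$ on $\oD\cap B(R)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section we assume that $Y$ is not doubly Feller, and we construct a ray along which $\varrho$ decays fast.

\begin{lemma}\label{lem:dual}
There are $\eps,R_0>0$ with the following property. For every $R>R_0$ there is $g\in\cS(R)$ which is smooth and positive in $D$ and satisfies $\int_{D\cap B(R_0)}g\,dx\ge\eps$.
\end{lemma}

\begin{proof}
The space $C_c(\oD)$ is dense in $C_\infty(\oD)$, and each $p_t$ is a contraction into $C_b(\oD)$. Hence there are $t>0$ and a compact set $K\subset\oD$ such that $p_t\bone_K$ does not vanish at infinity. Choose $R_0$ and $f\in C_c(\oD)$ with $\bone_K\le f\le\bone_{B(R_0)}$, and put $u=Gf$. Then
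\[
u\ge e^{-t}p_tu\ge e^{-t}(\min\nolimits_Ku)\,p_t\bone_K,
\]
so $\limsup_{|x|\to\infty}u(x)>\eps$ for some $\eps>0$.

Given $R$, choose a smooth probability density $\psi$ with compact support in the nonempty open set $\{x\in D\mid|x|>R,\ u(x)>\eps\}$, and put $g=G\psi$. By symmetry, $\int g\,dx=\int\psi\,G1\,dx\le1$ and $\int fg\,dx=\int\psi u\,dx\ge\eps$. In particular $g\in\cS(R)$. Since $g-\frac12\Delta g=\psi$ in $D$, elliptic regularity and the strong maximum principle show that $g$ is smooth and positive in $D$.
\end{proof}

\begin{lemma}\label{lem:curve}
There are $c_4,c_5>0$, depending only on $d,\eps,R_0$, with the following property. For $R$ and $g$ as in Lemma~\ref{lem:dual}, there are a path $\gamma:[0,\ell]\to D$ with $|\gamma(0)|<R_0$ and $|\gamma(\ell)|\ge R$, and a nondecreasing function $A:[0,\ell]\to[0,\infty)$, such that for $0\le s\le\ell$
\begin{equation}\label{eq:curve}
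\int_0^\ell\frac{t\,dt}{A(t)}\le c_4,\qquad A(s)\ge s^2/c_4,\qquad g(\gamma(s))\ge c_5e^{A(s)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\eps/(2m(B(R_0)))$ and $O=\{x\in D\cap B(R_0)\mid g(x)>c\}$, so that $\int_Og\,dx\ge\eps/2$. For $x\in D$ and $\xi\in\R^d\setminus\{0\}$, define
\[
F(x,\xi)=\frac{|\xi|^2}{|\xi|+(\xi,\nabla\log g(x))_+}+(\xi,\nabla\log g(x))_-,
\]
and let $F(x,0)=0$. The function $F$ is continuous, and positively homogeneous of degree one in $\xi$. It satisfies
\[
F(x,\xi)\le|\xi|\bigl(1+|\nabla g(x)|/g(x)\bigr),\qquad F(x,\nabla g(x))\le g(x).
\]
Let $\phi(x)$ be the infimum of $\int F(\gamma,\gamma')\,ds$ over polygonal paths in $D$ that start in $O$ and end at $x$. Then $\phi$ is finite and locally Lipschitz in $D$, and $\phi=0$ on $O$. Appending a short segment to a path shows that $(\nabla\phi(x),\xi)\le F(x,\xi)$ for all $\xi$, wherever $\phi$ is differentiable. Hence
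\begin{equation}\label{eq:HJ}
|\nabla\phi|\le1+|\nabla g|/g,\qquad(\nabla\phi,\nabla g)\le g\qquad\text{a.e.\ in }D.
\end{equation}
The second term of $F$ bounds the decrease of $\log g$ along a path, so $g\ge ce^{-\phi}$.

Let $T=\inf_{D\setminus B(R)}\phi<\infty$ and $\eta=(T-\phi)_+$. The function $\eta$ is bounded and vanishes outside $B(R)$. On $\{\eta>0\}$ we have $g\ge ce^{-T}$, so $\eta\in H^1(D)$ by \eqref{eq:HJ}. Thus $\cE_1(g,\eta)=0$. Dropping the nonnegative boundary term and using \eqref{eq:HJ}, we get
\[
\frac{\eps T}2\le\int_Dg\eta\,dx\le\frac12\int_{\{\phi<T\}}(\nabla g,\nabla\phi)\,dx\le\frac12\int_Dg\,dx\le\frac12.
\]
So $T<L:=1+1/\eps$. By the definition of $T$, there is a unit speed polygonal path $\gamma:[0,\ell]\to D$ from $O$ to $D\setminus B(R)$ such that $y=\log g\circ\gamma$ and $a=1+(y')_+$ satisfy
\[
\int_0^\ell\frac{ds}{a(s)}+\int_0^\ell(y'(s))_-\,ds\le L.
\]
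Put $A(s)=\frac12\int_0^sa\,dt$. The Cauchy--Schwarz inequality gives $s^2\le2LA(s)$ and $(s^2/2)^2\le2A(s)\int_0^st^2a(t)^{-1}dt$. As in the usual proof of Hardy's inequality, the second bound yields
\[
\int_0^\ell\frac{s\,ds}{A(s)}\le8\int_0^\ell\frac{t^2}{a(t)}\int_t^\infty\frac{ds}{s^3}\,dt\le4L.
\]
The first bound gives $A(s)-s\ge-L/2$. Therefore
\[
y(s)=y(0)+2A(s)-s-\int_0^s(y')_-\,dt\ge\log c+A(s)-\tfrac32L.
\]
This proves \eqref{eq:curve} with $c_4=4L$ and $c_5=ce^{-3L/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For integers $n>R_0$, let $g_n$, $\gamma_n:[0,\ell_n]\to D$ and $A_n$ be given by Lemmas~\ref{lem:dual} and \ref{lem:curve} with $R=n$. Then $\ell_n\ge n-R_0$. By the Arzel\`a--Ascoli theorem, a subsequence of $\{\gamma_n\}$ converges locally uniformly to a $1$-Lipschitz map $\gamma:[0,\infty)\to\oD$. Let $A=\limsup A_n$ along this subsequence. Then $A:[0,\infty)\to[0,\infty]$ is nondecreasing, and $\int_0^\infty s\,ds/A(s)\le c_4$ by Fatou's lemma. Hence $e^{-A}$ decays fast.

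Fix $R>0$. If $|\gamma(s)|<R$, then \eqref{eq:curve} and Corollary~\ref{cor:local} give $c_5e^{s^2/c_4}\le g_n(\gamma_n(s))\le C_R$ for large $n$ in the subsequence. So the set of such $s$ is bounded, and $\gamma$ is a ray.

For fixed $s$ and large $n$, Proposition~\ref{prop:bound} and \eqref{eq:curve} give
\[
\varrho_R(\gamma_n(s))^{2d+2}\le c_0c_5^{-1}e^{-A_n(s)}.
\]
We let $n\to\infty$, using the continuity of $\varrho_R$, and then take the supremum over $R$. This gives $\varrho(\gamma(s))^{2d+2}\le c_0c_5^{-1}e^{-A(s)}$. By Remark~\ref{rem:fast}(i), $\varrho\circ\gamma$ decays fast.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

Both necessity statements will follow from the next proposition.

\begin{proposition}\label{prop:example}
Let $b:\R^d\to[0,\infty)$ be locally bounded and Borel. Suppose that there are a ray $\gamma$, a function $a$ that decays fast, and a constant $C_0>0$ such that
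\begin{equation}\label{eq:small}
\int_{B(\gamma(s),r)}b^d\,dx\le C_0r^{2d}\qquad\text{whenever }s\ge1,\ 0<r\le1,\ r\ge a(s).
\end{equation}
Then there is a domain $D$ of finite volume such that $D$ and $\beta=b|_{\partial D}$ satisfy Condition~\ref{cond} and $Y$ is not doubly Feller.
\end{proposition}

In Sections~5.1 and 5.2 we work under these hypotheses, and $C$ denotes constants depending only on $d$ and $C_0$.

\subsection{A chain of balls}

Let $h$ be the function associated with $a$ in Lemma~\ref{lem:regular} below. By that lemma, we can fix $t_0\ge1$ such that, for all $t\ge t_0$,
\[
a^*(t)\le e^{-h(t)},\qquad h'(t)\ge1,\qquad h(t+e^{-h(t)})-h(t)\le\log\tfrac{10}9.
\]
Starting from $t_0$ and $s_0=t_0$, define for $j\ge0$
\[
r_j=e^{-h(t_j)},\quad t_{j+1}=t_j+r_j,\quad x_j=\gamma(s_j),\quad s_{j+1}=\max\{s\mid|\gamma(s)-x_j|\le r_j\}.
\]
Then $t_j\to\infty$. Since $s_{j+1}\ge s_j+r_j$, we have $s_j\ge t_j$. Hence $|x_j|\to\infty$ and $a(s_j)\le r_j\le1$. Moreover,
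\begin{equation}\label{eq:chain}
\tfrac9{10}r_j\le r_{j+1}\le r_j,\qquad|x_{j+1}-x_j|=r_j,\qquad|x_i-x_j|\ge r_j\quad(i>j).
\end{equation}
If $z\in B(x_i,r_i)\cap B(x_j,r_j)$ with $i\ne j$, then $|x_i-x_j|$ exceeds both $|x_i-z|$ and $|x_j-z|$. So the angle between $x_i-z$ and $x_j-z$ exceeds $\pi/3$. As in Besicovitch's covering theorem, it follows that each point lies in at most $C$ of the balls $B(x_j,r_j)$.

\begin{lemma}\label{lem:domain}
There are $\lambda_j\in(3/4,1)$ such that the balls $B_j=B(x_j,\lambda_jr_j)$ satisfy
\begin{equation}\label{eq:sphere}
\int_{\partial B_j}b^d\,d\mathcal H^{d-1}\le8C_0r_j^{2d-1},
\end{equation}
and $D=\bigcup_{j\ge0}B_j$ and $\beta=b|_{\partial D}$ satisfy Condition~\ref{cond}. Each $B_j\cap B_{j+1}$ contains a ball of radius $r_j/8$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, the ball of radius $r_j/8$ about $(x_j+x_{j+1})/2$ lies in $B_j\cap B_{j+1}$ for any choice of the $\lambda_j$. Thus $D$ and $D_n=B_0\cup\dots\cup B_n$ are connected.

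By \eqref{eq:small} and Chebyshev's inequality, the set of $\lambda_j\in(3/4,1)$ satisfying \eqref{eq:sphere} has measure at least $1/8$. Choose the $\lambda_j$ independently and uniformly from these sets. By Sard's theorem, almost surely, for every finite set $S$ of indices, $(\lambda_j^2)_{j\in S}$ is a regular value of $x\mapsto(|x-x_j|^2/r_j^2)_{j\in S}$. Fix such a choice.

Let $z\in\partial D_n$. The vectors $x_j-z$ with $z\in\partial B_j$ are linearly independent, so some unit vector has positive inner product with all of them. Take it as the vertical direction. Near $z$, each of the corresponding balls is the region above a smooth graph, and $D_n$ is the region above the minimum of finitely many of these graphs. Hence $D_n$ is a bounded Lipschitz domain. Finally, given $R$, the set $U=B(R)\cup D_n$ satisfies $U\cap D=D_n$ for large $n$.
\end{proof}

\subsection{An inequality of Faber--Krahn type}

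We fix this pair $(D,\beta)$, and put $\nu_j=m|_{B_j}+(\beta\sigma)|_{\partial B_j\cap\partial D}$. Then $\nu_j\le\nu\le\sum_i\nu_i$. By \eqref{eq:sphere} and H\"older's inequality, $\nu_j(\oD)\le Cr_j^d$. Therefore
\[
\nu(\oD)\le C\int_{t_0}^\infty e^{-(d-1)h(t)}\,dt<\infty.
\]
Fix $\kappa=\kappa(d)\in(0,1)$ such that $m(B_j)\ge2\kappa r_j^d$, and let $\alpha=1/(d^2+1)$.

\begin{lemma}\label{lem:FK}
If $J\ge0$ and $\varphi\in H^1(D)\cap C_b(\oD)$ satisfy $\nu(\varphi\ne0)\le\kappa r_J^d$, then
\[
\int_{\oD}\varphi^2\,d\nu\le C\bigl(r_J^{\alpha d}+h'(t_J)^{-2}\bigr)\int_D|\nabla\varphi|^2\,dx.
\]
\end{lemma}

\begin{proof}
Let $\varphi_j$ be the mean of $\varphi$ over $B_j$, and let $e_j=\int_{B_j}|\nabla\varphi|^2dx$. Bounded overlap gives $\sum_je_j\le C\int_D|\nabla\varphi|^2dx$. Put $q=2+2/d^2$, so that $1-2/q=\alpha$ and $qd/(d-1)<2(d-1)/(d-2)$. The Sobolev--Poincar\'e and trace inequalities on a ball, together with \eqref{eq:sphere} and H\"older's inequality on $\partial B_j$, give
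\[
\int|\varphi-\varphi_j|^q\,d\nu_j\le Cr_j^d\,(r_j^{2-d}e_j)^{q/2}.
\]
Hence, for every Borel set $E$,
\begin{equation}\label{eq:poincare}
\int_E(\varphi-\varphi_j)^2\,d\nu_j\le C\bigl(\nu_j(E)/r_j^d\bigr)^\alpha r_j^2e_j\le Cr_j^2e_j.
\end{equation}

Let $j\le J$. Then $\varphi$ vanishes on at least half of $B_j$, so \eqref{eq:poincare} gives $\varphi_j^2\le Cr_j^{2-d}e_j$. Applying \eqref{eq:poincare} with $E=\{\varphi\ne0\}$, and using $r_J\le r_j\le1$ and $\alpha d\le1$, we get
\begin{equation}\label{eq:head}
\int\varphi^2\,d\nu_j\le C\bigl((r_J/r_j)^{\alpha d}+(r_J/r_j)^d\bigr)r_j^2e_j\le Cr_J^{\alpha d}e_j,\qquad j\le J.
\end{equation}
For the remaining indices, \eqref{eq:poincare} gives
\begin{equation}\label{eq:tail}
\int\varphi^2\,d\nu_j\le Cr_J^2e_j+Cr_j^d\varphi_j^2,\qquad j>J.
\end{equation}

Let $\Phi$ be the piecewise linear function with nodes $\Phi(t_j)=\varphi_j$, and let $\omega=e^{-(d-1)h}$. On $[t_j,t_{j+1}]$, $\omega$ is comparable to $r_j^{d-1}$. Using \eqref{eq:poincare} on the ball contained in $B_j\cap B_{j+1}$, we find $(\varphi_{j+1}-\varphi_j)^2\le Cr_j^{2-d}(e_j+e_{j+1})$. Hence
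\begin{equation}\label{eq:interp}
\sum_{j\ge J}r_j^d\varphi_j^2\le C\int_{t_J}^\infty\Phi^2\omega\,dt,\qquad\int_{t_J}^\infty(\Phi')^2\omega\,dt\le C\sum_je_j.
\end{equation}
Put $\mu=h'(t_J)\ge1$. Then $\mu\omega\le-\omega'$ on $[t_J,\infty)$. Since $\Phi$ is bounded, integration by parts gives
\begin{align*}
\mu\int_{t_J}^\infty\Phi^2\omega\,dt&\le\varphi_J^2r_J^{d-1}+2\int_{t_J}^\infty|\Phi\Phi'|\,\omega\,dt\\
&\le Cr_Je_J+\frac\mu2\int_{t_J}^\infty\Phi^2\omega\,dt+\frac2\mu\int_{t_J}^\infty(\Phi')^2\omega\,dt.
\end{align*}
By \eqref{eq:interp}, it follows that $\sum_{j\ge J}r_j^d\varphi_j^2\le C(r_J+\mu^{-2})\sum_je_j$. Summing \eqref{eq:head} and \eqref{eq:tail} over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
For an integer $n>h(t_0)$, let $T_n=h^{-1}(n)$, and let $J$ be the least index with $t_J\ge T_n$. Then $e^{-n-1}\le r_J\le e^{-n}$ by \eqref{eq:chain}. Put $V_n=\kappa e^{-d(n+1)}$. Lemma~\ref{lem:FK} shows that, for $\varphi\in H^1(D)\cap C_b(\oD)$,
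\begin{equation}\label{eq:FK}
\int\varphi^2\,d\nu\le\eps_n\int_D|\nabla\varphi|^2\,dx\qquad\text{if }\nu(\varphi\ne0)\le V_n,
\end{equation}
where $\eps_n=C(e^{-\alpha dn}+h'(T_n)^{-2})$. Since $h'$ is nondecreasing and has integral $1$ over $[T_{n-1},T_n]$, we have $h'(T_n)^{-2}\le\int_{T_{n-1}}^{T_n}dt/h'(t)$. Hence $\sum_n\eps_n<\infty$.

Let $f(x)=e^{-|x|}$ and $u=Gf$. Then $u$ is continuous and positive on $\oD$. For $k>0$, the function $\varphi=(k-u)_+$ belongs to $\cD(\cE)$, because $\nu$ is finite. From $\cE_1(u,\varphi)=\int_Df\varphi\,dx\ge0$ we obtain
\[
\int_D|\nabla\varphi|^2\,dx\le2\int u\varphi\,d\nu\le2k\int\varphi\,d\nu.
\]
If $\nu(u<k)\le V_n$, then \eqref{eq:FK} gives $(\int\varphi\,d\nu)^2\le V_n\int\varphi^2d\nu\le2k\eps_nV_n\int\varphi\,d\nu$. By Chebyshev's inequality, we conclude that
\[
\nu(u<k)\le V_n\quad\Longrightarrow\quad\nu\bigl(u<k(1-2e^d\eps_n)\bigr)\le e^{-d}V_n=V_{n+1}.
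\]
Choose $n_0$ with $2e^d\eps_n\le1/2$ for $n\ge n_0$, and then $k>0$ with $\nu(u<k)\le V_{n_0}$. Iterating the implication gives
\[
u\ge k\prod_{n\ge n_0}(1-2e^d\eps_n)>0
\]
$\nu$-a.e., and hence everywhere on the unbounded set $\oD$. If $Y$ were doubly Feller, dominated convergence would give $u\in C_\infty(\oD)$. So $Y$ is not doubly Feller.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In case (ii), put $I(r)=\int_r^\infty b_0\,dt$. Then \eqref{eq:radial} fails exactly when $I$ decays fast.

Suppose first that $b$ is not a Feller minorant. Take $(D,\beta)$ with $\beta\ge b$ $\sigma$-a.e.\ for which $Y$ is not doubly Feller. Let $w=1$ on $D$ and $w=b\wedge1$ on $\partial D$. This is a weight, and $w\ge b\wedge1$ on $\oD$. By Theorem~\ref{thm:main}, $\varrho\circ\gamma$ decays fast for some ray $\gamma$ in $\oD$. In particular $\varrho(\gamma(s))\to0$.

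In case (i), let $L\ge1$ be a Lipschitz constant of $b$. For $R\ge|x|+1$, every path in the definition of $\varrho_R(x)$ has $\ell\ge1$. Therefore
\[
\varrho(x)\ge\int_0^1\bigl((b(x)\wedge1)-Ls\bigr)_+\,ds=\frac{(b(x)\wedge1)^2}{2L}.
\]
By Remark~\ref{rem:fast}(i), $b\circ\gamma$ decays fast.

In case (ii), let $L=\max\{1,\sup b_0\}$, so that $w\ge b/L$. Along a path from $x$ to the complement of $B(R)$, the distance to the origin is $1$-Lipschitz and takes every value in $[|x|,R]$. The one-dimensional area formula then gives $\varrho(x)\ge1\wedge(I(|x|)/L)$. Hence, for large $s$,
\[
I(s+|\gamma(0)|)\le I(|\gamma(s)|)\le L\varrho(\gamma(s)).
\]
By Remark~\ref{rem:fast}(i), $I$ decays fast.

For the converse statements, it suffices to verify \eqref{eq:small}. In case (i), suppose that $a=b\circ\gamma$ decays fast for a ray $\gamma$. If $r\ge a(s)$, then $b\le(1+L)r$ on $B(\gamma(s),r)$, and \eqref{eq:small} follows. In case (ii), suppose that $I$ decays fast. Then so does $a(s)=I((s-1)_+)^{1/(d+1)}$. Let $\gamma(s)=(s,0,\dots,0)$. The part of any sphere inside a ball of radius $r$ has area at most $c(d)r^{d-1}$. So, for $s$ and $r$ as in \eqref{eq:small},
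\[
\int_{B(\gamma(s),r)}b^d\,dx\le c(d)L^{d-1}r^{d-1}I(s-1)\le c(d)L^{d-1}r^{2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $b_0=e^{-h}$. Since $h\le H_{b_0}\le2h$, the function $b_0$ decays fast if and only if $\int_0^\infty r\,dr/h(r)<\infty$. We have $b_0(r)\le I(r-1)$ for $r\ge1$. By Remark~\ref{rem:fast}, $b_0$ therefore decays fast if and only if $I$ does, and Theorem~\ref{thm:exact}(ii) applies. For the last assertion, take $h(r)=1+cr^2\log^p(e+r)$ and note that a positive constant factor in $b_0$ does not affect \eqref{eq:radial}.
\end{proof}

\section{Proof of auxiliary lemmas}

\begin{lemma}\label{lem:stokes}
Suppose Condition~\ref{cond}, let $w$ be a weight, and let $R,t,\tau>0$. Then $\varrho_R$ is Lipschitz on $\oD$. The function $\zeta=(\varrho_R-t)_+\wedge\tau$ satisfies $|\nabla\zeta|\le1$ a.e.\ in $D$, and
\[
\Bigl|\int_D(\partial_iF\,\partial_j\zeta-\partial_jF\,\partial_i\zeta)\,dx\Bigr|\le\int_{\partial D}|F|\,w\,d\sigma,\qquad F\in\cC,\ 1\le i,j\le d.
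\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a Lipschitz curve in $\oD$ from $x$ to $y$. Parametrizing it by arc length and concatenating paths, we see that
\begin{equation}\label{eq:upper}
|\zeta(x)-\zeta(y)|\le|\varrho_R(x)-\varrho_R(y)|\le\int w(\gamma)|\gamma'|\,ds.
\end{equation}
This gives $|\nabla\zeta|\le1$ in $D$. Near any point of $\oD$, two points of $\oD$ can be joined in $\oD$ by a curve of length comparable to their distance. So $\varrho_R$ is locally Lipschitz. Since it has compact support, it is Lipschitz.

Let $\Psi$ be a local parametrization of $\partial D$ as a Lipschitz graph, and let $\xi\in\mathbb Q^{d-1}$. Apply \eqref{eq:upper} to the images under $\Psi$ of segments parallel to $\xi$. Lebesgue's differentiation theorem and Fubini's theorem give $|\partial_\xi(\zeta\circ\Psi)|\le(w\circ\Psi)|\partial_\xi\Psi|$ a.e. By Rademacher's theorem, at almost every point this holds for all $\xi\in\R^{d-1}$. Thus the tangential gradient satisfies $|\nabla^T\zeta|\le w$ $\sigma$-a.e.

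It remains to prove that, with $\mathbf n$ the outer unit normal,
\begin{equation}\label{eq:stokes}
\int_D(\partial_iF\,\partial_j\zeta-\partial_jF\,\partial_i\zeta)\,dx=\int_{\partial D}F\bigl(\mathbf n_i(\nabla^T\zeta)_j-\mathbf n_j(\nabla^T\zeta)_i\bigr)\,d\sigma.
\end{equation}
Extend $\zeta$ to a Lipschitz function on $\R^d$, and let $\zeta^\eps$ be its mollifications. For $\zeta^\eps$, \eqref{eq:stokes} is the Gauss--Green formula, since the normal component of $\nabla\zeta^\eps$ cancels. As $\eps\to0$, $\zeta^\eps\to\zeta$ uniformly, with bounded Lipschitz constants. Hence $\nabla\zeta^\eps\to\nabla\zeta$ and $\nabla(\zeta^\eps\circ\Psi)\to\nabla(\zeta\circ\Psi)$ weakly$^*$ in $L^\infty$. In each chart, the tangential gradient is obtained from $\nabla(\zeta\circ\Psi)$ by multiplication with a fixed bounded matrix field. So both sides of \eqref{eq:stokes} pass to the limit.
\end{proof}

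\begin{lemma}\label{lem:regular}
If $a$ decays fast, there is $h\in C^1([0,\infty))$ such that $h(0)=0$, $h'$ is positive and nondecreasing, and, for some $c>0$,
\[
\int_0^\infty\frac{dt}{h'(t)}<\infty,\qquad h'(t)\le1+t^2,\qquad h(t)\ge ct^2.
\]
Moreover, $a^*(t)\le e^{-h(t)}$ for all large $t$.
\end{lemma}

\begin{proof}
Define $h$ by $h(0)=0$ and
\[
\frac1{h'(t)}=\frac1{1+t^2}+2\int_t^\infty\frac{ds}{H_a(s/2)}.
\]
The right-hand side is finite, continuous and decreasing. It is integrable by Fubini's theorem, because $a$ decays fast. The Cauchy--Schwarz inequality gives $t^2\le h(t)\int_0^\infty ds/h'(s)$. Restricting the integral in the definition to $[t,2t]$, we get $1/h'(t)\ge2t/H_a(t)$. So $h(t)\le th'(t)\le H_a(t)/2$. Since $H_a(t)\to\infty$, for large $t$ we have
\[
a^*(t)=\frac1{e^{H_a(t)}-e}\le e^{-H_a(t)/2}\le e^{-h(t)}.\qedhere
\]
\end{proof}

\end{document}
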